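\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\pb}{{\mathbf p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[Lattice points on hyperbolic circles]{Lattice points on hyperbolic circles for all finite index subgroups and all CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

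\begin{document}

\begin{abstract}
Let $\Gamma$ be any subgroup of finite index in the modular group, and let $z,w$ be any two CM points. We show that the orbit $\Gamma w$ equidistributes on almost every circle about $z$ that meets it. On a generic circle with $N$ points the discrepancy is at most $N^{-0.651\ldots+o(1)}$ if $\Gamma$ is a congruence subgroup, and at most $N^{-1/2+o(1)}$ otherwise. Equidistribution was known for the full modular group, with $z=w$ one of nine points. The non-congruence case rests on a nearly uniform spectral gap for the intersections of $\Gamma$ with almost all of its Hecke conjugates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Hb$ be the upper half plane with hyperbolic distance $\rho$, and put $\Lambda=\SL_2(\Z)$. Chatzakos, Kurlberg, Lester and Wigman \cite[Theorem 1.1]{CKLW} proved that the orbit $\Lambda i$ equidistributes on almost every circle about $i$ that meets it, and they bounded the discrepancy. Their proof identifies the points on a circle with Gaussian integers of a given norm. In this paper the group may be any subgroup of finite index, and the centre and the base point may be any two CM points. For a non-congruence subgroup no comparable parametrization is known.

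Fix a subgroup $\Gamma\subseteq\Lambda$ of finite index containing $-I$. Fix CM points $z,w\in\Hb$, that is, roots of primitive positive definite integral binary quadratic forms, of discriminants $-D_1$ and $-D_2$. For $\gamma\in\Lambda$ with $\gamma w\ne z$ let
\[
n(\gamma)=\sqrt{D_1D_2}\,\cosh\rho(z,\gamma w),\qquad
\theta(\gamma)=\arg\frac{\gamma w-z}{\gamma w-\bar z}.
\]
The first quantity is an integer, and the second is the angle at which $\gamma w$ is seen from $z$. Put
\[
\Gamma^n=\{\gamma\in\Gamma:n(\gamma)=n\},\qquad \Nc(x)=\{n\le x:\Gamma^n\neq\emptyset\}.
\]
Finally, let $\kappa=1$ if $\Q(z)=\Q(w)$, and $\kappa=\frac12$ otherwise.

\subsection{Statement of the principal results}
\subsubsection{Generic equidistribution}

\begin{thm}\label{thm:main}
We have $|\Nc(x)|\asymp x/(\log x)^{\kappa}$. For every $\varepsilon>0$ there is $\delta>0$ such that all but $O(|\Nc(x)|(\log x)^{-\delta})$ of the integers $n\in\Nc(x)$ satisfy
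\[
(\log n)^{\kappa\log2-\varepsilon}\le|\Gamma^n|\le(\log n)^{\kappa\log 2+\varepsilon}
\]
and
\[
\sup_{I\subset S^1}\left|\frac{|\{\gamma\in\Gamma^n:\theta(\gamma)\in I\}|}{|\Gamma^n|}-\frac{|I|}{2\pi}\right|\le\frac1{|\Gamma^n|^{\vartheta_\Gamma-\varepsilon}} .
\]
Here $I$ runs over arcs, $\vartheta_\Gamma=\log(\pi/2)/\log2=0.651\ldots$ if $\Gamma$ is a congruence subgroup, and $\vartheta_\Gamma=\frac12$ otherwise.
\end{thm}

Neither CM hypothesis can be dropped while keeping the other. If $w$ is a CM point and $z$ is not, then in the hyperboloid model a circle about $z$ lies in an irrational plane. The rational points of that plane are collinear, so the circle contains at most two points of $\Gamma w$. In the opposite case the same argument applies to the points $\gamma^{-1}z$.

We do not prove lower bounds for the discrepancy. For non-congruence groups our proof suggests that the exponent $\frac12$ is the true one, but we leave this open.

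\subsubsection{A spectral gap for Hecke conjugates}
Write $\Lambda(N)$ for the principal congruence subgroup of level $N$. For a subgroup $\Delta\subseteq\Lambda$ of finite index, let $\lambda_1(\Delta)$ be the bottom of the Laplace spectrum on functions of mean zero on $\Delta\backslash\Hb$. The following result is the key to the non-congruence case.

\begin{thm}\label{thm:gap}
There are $c=c(\Gamma)>0$ and a set $\Ec$ of primes with
\begin{equation}\label{eq:E}
|\Ec\cap[1,P]|\ll P^{1-c/(\log\log P)^3}\qquad(P\ge100)
\end{equation}
such that the following holds. If $d\ge 1$ is divisible by a prime $p\notin\Ec$ and $g=\diag(1,d)$, then for every $N\ge1$
\[
\lambda_1\big(\Gamma\cap g\Gamma g^{-1}\cap\Lambda(N)\big)\ge\frac{c}{(\log\log p)^3}.
\]
\end{thm}

\subsection{Comparison with earlier results}
The case $\Gamma=\Lambda$, $z=w=i$ of Theorem \ref{thm:main} is the theorem of \cite{CKLW}, with a different normalization of $n$. Cherubini and Fazzari \cite{CF} extended it to $\Gamma=\Lambda$ with $z=w$ one of the nine Heegner points of class number one. Petridis and Risager \cite{PR} studied the angles over prime radii. They remark that their methods probably extend to congruence groups and other CM points, but probably not to general cofinite groups. The exponent $\log(\pi/2)/\log 2$ comes from the Euclidean work of K\'atai--K\"ornyei \cite{KK} and Erd\H os--Hall \cite{EH}. Our treatment of congruence groups follows their first moment method, as does \cite{CKLW}.

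For congruence groups Theorem \ref{thm:gap} follows from Selberg's theorem \cite{Sel}. In general it is a quantitative relative of the work of Serre and Thompson \cite{Tho} and Berger \cite{Ber} on Hecke operators for non-congruence subgroups, and we borrow from them the use of the congruence subgroup property of $\SL_2(\Z[1/p])$. Ab\'ert and Elek \cite{AE}, extending work of Shalom, showed that a uniform spectral gap for a family of normal subgroups survives intersection with a fixed subgroup of finite index. They also showed that this can fail for non-normal families, and the family in Theorem \ref{thm:gap} is not normal.

\subsection{Discussion of the method}
As in the work of Gross and Zagier \cite{GZ}, the relevant integer is $n^2-D_1D_2$. Suitable products of its prime factors give moves $\gamma\mapsto t_1\gamma t_2/d$ that preserve the circle, where $t_1,t_2$ are rational matrices fixing $z,w$. These moves split the circle into pieces of cubes (Section \ref{sec:cubes}). They preserve congruence conditions, and so the congruence part of a Weyl sum becomes an average of Euler products. They do not preserve membership of $\Gamma$. The spectral gap shows that the non-congruence parts of $1_\Gamma$ at $\gamma$ and at its image are uncorrelated, and this gives square root cancellation (Section \ref{sec:disc}). The gap is proved in Section \ref{sec:gap}.

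Throughout, $c,C$ are positive constants that may change from line to line. They and all implied constants may depend on $\Gamma,z,w$. We write $\tau$ for the divisor function, $\Ex$ for an average, and $\|\gamma\|$ for the Euclidean norm of a matrix.

\section{Twisted lattice point counts}

\subsection{Auxiliary notation}
A \emph{local system} is a finite dimensional unitary representation $W$, with finite image, of a subgroup of $\SL_2(\Q)$ containing some $\Lambda(N)$. A \emph{section} is a locally Lipschitz map $f:\Hb\to W$ such that $f(\gamma\zeta)=W(\gamma)f(\zeta)$ for all $\gamma$ in some $\Lambda(N)$. Let $\|f\|^2$ be the mean of $|f|^2$ over $\Lambda(N)\backslash\Hb$, and put
\[
\lambda(W)=\inf\|\nabla f\|^2/\|f\|^2,
\]
the infimum being over non-zero square integrable sections of all levels. Selberg's theorem \cite{Sel} states that a scalar function $f$ on $\Lambda(N)\backslash\Hb$ with mean $a$ satisfies
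\begin{equation}\label{eq:selberg}
\|f-a\|^2\le\tfrac{16}3\|\nabla f\|^2 .
\end{equation}
For $g\in\mathrm{GL}_2^+(\Q)$ put $W^g(\gamma)=W(g^{-1}\gamma g)$. The map $f\mapsto f\circ g^{-1}$ shows that $\lambda(W^g)=\lambda(W)$.

\subsection{Counting}
Let $B_x=\{\gamma\in\Lambda:n(\gamma)\le x\}$. We ignore the boundedly many $\gamma$ with $\gamma w=z$. Selberg's lattice point theorem \cite[Theorem 12.1]{Iw} gives $|B_x|=Cx+O(x^{2/3})$. The next lemma is a standard consequence of a spectral gap (compare \cite{GN}). We also use it with $z=w=i$, when $B_x$ is a ball for $\|\cdot\|$.

\begin{lem}\label{lem:count}
Uniformly for $N\ge1$ and $\gamma_0\in\Lambda$,
\begin{equation}\label{eq:count}
|B_x\cap\Lambda(N)\gamma_0|=\frac{|B_x|}{[\Lambda:\Lambda(N)]}+O(x^{1-c}).
\end{equation}
If $W$ is a local system defined on $\Lambda(N)$ and $e,e'$ are unit vectors, then, uniformly in $W$ too,
\begin{equation}\label{eq:twisted}
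\sum_{\delta\in\Lambda(N):\ \delta\gamma_0\in B_x}\langle W(\delta)e,e'\rangle\ll x^{1-c\min(1,\lambda(W))}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be a unitary representation of $\Lambda$ with finite image. Suppose that the Laplacian on $\Lambda$-equivariant functions $\Hb\to\Pi$ has spectrum in $[\lambda,\infty)$, where $0<\lambda\le\frac3{16}$. We claim that $\sum_{\gamma\in B_x}\Pi(\gamma)$ has norm $O(x^{1-\lambda/3})$. Taking for $\Pi$ the functions of mean zero on $\Lambda/\Lambda(N)$ then gives \eqref{eq:count}, and taking the representation induced from $W$ gives \eqref{eq:twisted}.

Let $D_w$ be the disc of radius $\eta=x^{-\lambda/3}$ about $w$. For a unit vector $e$ put
\[
P_{w,e}(\zeta)=|D_w|^{-1}\sum_{\gamma\in\Lambda}1_{D_w}(\gamma^{-1}\zeta)\Pi(\gamma)e .
\]
This has $L^2$ norm $O(1/\eta)$. Let $\mathcal T$ be the operator of integration over discs of radius $r$, where $\sqrt{D_1D_2}\cosh r=x$. Its Selberg transform at an eigenvalue $\ge\lambda$ is $O(e^{(1-\lambda)r})$, so $\langle \mathcal TP_{w,e},P_{z,e'}\rangle\ll\eta^{-2}x^{1-\lambda}$. After unfolding, this inner product is a constant multiple of $\sum_{B_x}\langle\Pi(\gamma)e,e'\rangle$, up to an error bounded by the number of $\gamma$ with $|\rho(z,\gamma w)-r|\le2\eta$. That number is $O(\eta x+x^{2/3})$.
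\end{proof}

\subsection{The non-congruence part of $\Gamma$}
Let $\bar\Gamma$ be the smallest congruence subgroup containing $\Gamma$, and put $\alpha=1/[\bar\Gamma:\Gamma]$. Write
\[
R=\ell^2(\Lambda/\Gamma)=\bar R\oplus V,\qquad\bar R=\ell^2(\Lambda/\bar\Gamma).
\]
The representation $V$ is the complexification of a real one, and none of its non-zero vectors is fixed by a congruence subgroup. If $e$ is the projection to $V$ of the indicator of the trivial coset, then
\begin{equation}\label{eq:Phi}
1_\Gamma=\alpha1_{\bar\Gamma}+\Phi,\qquad\Phi(\gamma)=\langle V(\gamma)e,e\rangle .
\end{equation}
For a lattice $L=g\Z^2$ with $g\in\mathrm{GL}_2^+(\Q)$ put $V_L=V^g$. This is a local system on the stabilizer of $L$. Up to isomorphism it depends only on the homothety class of $L$, and $(V_L)^h=V_{hL}$.

\begin{prop}\label{prop:gap}
Suppose $V\ne0$. Then $\lambda(V)>0$. There is a set $\Ec$ of primes satisfying \eqref{eq:E} such that
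\[
\lambda(V\otimes V_L)\gg(\log\log p)^{-3}
\]
whenever $\Z^2/L$ is cyclic of order divisible by a prime $p\notin\Ec$.
\end{prop}

The proof is given in Section \ref{sec:gap}. We always put the primes below $100$ in $\Ec$, and if $V=0$ we put no others in it.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Call the group in question $\Delta$, and put $L=g\Z^2$. Replacing $N$ by a multiple, we may assume that $\Lambda(N)$ stabilizes $L$ and acts trivially on $\bar R$ and $\bar R^g$. Functions on $\Delta\backslash\Hb$ are $\Lambda(N)$-equivariant functions with values in $\ell^2(\Lambda(N)/\Delta)\subseteq R\otimes R^g$. The trivial constituent of $\ell^2(\Lambda(N)/\Delta)$ is covered by \eqref{eq:selberg}. Every other constituent occurs in $V$, $V_L$ or $V\otimes V_L$, and is covered by Proposition \ref{prop:gap}.
\end{proof}

\section{Circles as unions of cubes}\label{sec:cubes}

\subsection{The commutator}
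If $z$ is a root of the form $(a,b,c)$, put $u=\left(\begin{smallmatrix}-b&-2c\\2a&b\end{smallmatrix}\right)$, and define $v$ in the same way from $w$. Then $u^2=-D_1$ and $v^2=-D_2$. With $v_\gamma=\gamma v\gamma^{-1}$ and $n=n(\gamma)$ we have $\tr(uv_\gamma)=-2n$, whence
\begin{equation}\label{eq:comm}
[u,v_\gamma]=2uv_\gamma+2n,\qquad\det[u,v_\gamma]=-4F(n),\qquad F(n):=n^2-D_1D_2 .
\end{equation}
Let $K_1=\Q[u]$ and $K_2=\Q[v]$, with rings of integers $\Oc_1,\Oc_2$. Fix a multiple $M$ of $2D_1D_2$ with $\Lambda(M)\subseteq\bar\Gamma$. Then $M\Oc_1\subseteq\Z[u]$ and $M\Oc_2\subseteq\Z[v]$. Embed $K_1$ in $\mathbb C$ by its action on the vector $(z,1)^{T}$. An element $t\in K_1^\times$ then acts on $\Hb$ as the rotation about $z$ through the angle $\arg(\bar t/t)$.

\begin{lem}\label{lem:comm}
We have $|\Lambda^n|\ll\tau(F(n))$. If $p\nmid M$ is inert in $K_1$ or in $K_2$, then $p\mid F(n(\gamma))$ implies $p^2\mid F(n(\gamma))$, and this happens for a proportion at most $2/(p^2-p)$ of the classes $\gamma$ modulo $p$.
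\end{lem}

\begin{proof}
The commutator anticommutes with $u$ and with $v_\gamma$. The kernel of a matrix anticommuting with $u$ is $u$-stable, and $u$ has no real eigenvector. So the integral matrices anticommuting with $u$ form a lattice of rank two on which $\det$ is definite. By \eqref{eq:comm} there are $O(\tau(F(n)))$ possible commutators. Each determines $v_\gamma$, and so determines $\gamma$ up to $O(1)$ choices.

If $p$ is inert in either field and $p\mid F(n)$, the same remark about kernels shows that the commutator vanishes modulo $p$. Hence $p^2\mid F(n)$. Moreover $v_\gamma$ is congruent to one of at most two multiples of $u$, and the centralizer of $v$ in $\SL_2(\mathbb F_p)$ has order at most $p+1$.
\end{proof}

\subsection{Split primes}
Let $p\nmid M$ split in both fields. Choose $g_1,g_2\in\SL_2(\Z_p)$ with $g_1^{-1}ug_1=\diag(u_0,-u_0)$ and $g_2^{-1}vg_2=\diag(v_0,-v_0)$. If $g_1^{-1}\gamma g_2=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $n(\gamma)=-u_0v_0(ad+bc)$, and so
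\begin{equation}\label{eq:abcd}
F(n(\gamma))=4D_1D_2\,abcd .
\end{equation}
In these coordinates the two primes of $K_j$ above $p$ are generated by $\diag(1,p)$ and $\diag(p,1)$. If $p\,\|\,F(n(\gamma))$, then exactly one of $a,b,c,d$ is not a unit. Therefore there is exactly one pair $\pb=(\pf_1,\pf_2)$ of primes above $p$ with
\[
\pf_1\gamma\pf_2\subseteq pM_2(\Z_p).
\]
We call it the \emph{type} of $\gamma$ at $p$, and denote it by $\pb(\gamma)$. For example, if $p\,\|\,a$ then
\begin{equation}\label{eq:flip}
\frac1p\begin{pmatrix}1&0\\0&p\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&0\\0&p\end{pmatrix}=\begin{pmatrix}a/p&b\\c&pd\end{pmatrix},
\end{equation}
and the matrix on the right has the conjugate type. Each of the four types occurs for a proportion
\begin{equation}\label{eq:typedensity}
\frac{(1-1/p)^2}{p+1}=\frac1p+O\Big(\frac1{p^2}\Big)
\end{equation}
of the classes $\gamma$ modulo $p^2$.

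\subsection{Cells}
Let $\Pc$ be a set of such split primes. Put
\[
\Pc(n)=\{p\in\Pc:p\,\|\,F(n)\},\qquad\omega(n)=|\Pc(n)| .
\]
Let $\mathcal I$ be the group of pairs of fractional ideals of $K_1$ and $K_2$ prime to $M$. Let $\mathcal I_0$ consist of the pairs $((t_1),(t_2))$ such that $t_1$ and $t_2$ are congruent modulo $M^2$ to the same rational integer $r$ prime to $M$. This subgroup has finite index $h_0$. A unit congruent to a rational integer modulo $M^2$ is $\pm1$, so $(t_1,t_2)$ is unique up to a common sign. For $k\in\Z$, let $\Xi_k$ be the set of the $h_0$ characters of $\mathcal I$ that equal $(\bar t_1/t_1)^k$ on $\mathcal I_0$.

Let $\gamma\in\Lambda^n$. Call $S\subseteq\Pc(n)$ \emph{admissible} for $\gamma$ if $\prod_{p\in S}\pb(\gamma)=((t_1),(t_2))\in\mathcal I_0$. In that case put
\[
\gamma_S=t_1\gamma t_2/d,\qquad d=\prod_{p\in S}p .
\]
The \emph{cell} of $\gamma$ is $Z(\gamma)=\{\gamma_S:S\text{ admissible}\}$.

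\begin{prop}\label{prop:cells}
The cells partition $\Lambda^n$, and each lies in a single class modulo $M$. With $\omega=\omega(n)$,
\begin{equation}\label{eq:cellsize}
2^\omega(\omega+1)^{-h_0}\le|Z(\gamma)|\le2^\omega .
\end{equation}
Further, $e^{i\theta(\gamma_S)}=e^{i\theta(\gamma)}\bar t_1/t_1$, and
\begin{equation}\label{eq:product}
\sum_{\gamma'\in Z(\gamma)}e^{ik\theta(\gamma')}=e^{ik\theta(\gamma)}\,\Ex_{\xi\in\Xi_k}\prod_{p\in\Pc(n)}\big(1+\xi(\pb(\gamma))\big).
\end{equation}
\end{prop}

\begin{proof}
The $t_j$ are integral matrices of determinant $d$, congruent to $rI$ modulo $M$. By the definition of type, $\gamma_S$ is integral. It has determinant one, and $\gamma_S\equiv\gamma\pmod M$ because $d\equiv r^2$. Since $\gamma_Sw=t_1\gamma w$, we get $\gamma_S\in\Lambda^n$ and the formula for its angle.

By \eqref{eq:flip}, the type of $\gamma_S$ is conjugate to that of $\gamma$ at the primes of $S$, and equal to it at the other primes of $\Pc(n)$. In particular the $\gamma_S$ are distinct. Pairs $((r),(r))$ lie in $\mathcal I_0$. Hence $S'$ is admissible for $\gamma_S$ exactly when $S\triangle S'$ is admissible for $\gamma$, and then $(\gamma_S)_{S'}=\gamma_{S\triangle S'}$. So the cells form a partition.

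Any sequence of $h_0$ elements of $\mathcal I/\mathcal I_0$ has a non-empty subsequence with trivial product. Thus every subset of $\Pc(n)$ is the disjoint union of an admissible set and a set with fewer than $h_0$ elements. This gives \eqref{eq:cellsize}. Finally, \eqref{eq:product} follows from orthogonality on expanding the product.
\end{proof}

\section{The discrepancy estimate: proof of Theorem \ref{thm:main}}\label{sec:disc}

\subsection{The number of radii}
We will use van der Corput's bound \cite{vdC}: for a fixed integral polynomial $F$ and fixed $j$,
\begin{equation}\label{eq:vdc}
\sum_{n\le x,\ F(n)\ne0}\tau(|F(n)|)^j\ll x(\log x)^{C}.
\end{equation}
The primes split in both fields have density $\kappa/2$, and so do the primes inert in both.

\begin{lem}\label{lem:radii}
We have $|\Nc(x)|\asymp x/(\log x)^\kappa$.
\end{lem}

\begin{proof}
If $p\nmid M$ is inert in both fields, then $D_1D_2$ is a square modulo $p$, and $p\,\|\,F(n)$ for $2(p-1)$ classes $n$ modulo $p^2$. By Lemma \ref{lem:comm}, $\Nc(x)$ avoids these classes. The upper bound now follows from the fundamental lemma of the sieve \cite[Lemma 6.8]{FI}.

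For the lower bound we follow the approach of Wolke \cite{Wo}. By Lemma \ref{lem:comm},
\begin{equation}\label{eq:lower}
|\Nc(x)|\gg\sum_{\gamma\in\Gamma\cap B_x}\frac1{\tau(F(n(\gamma)))} .
\end{equation}
Fix $\gamma_0\in\Gamma$ with $F_0=F(n(\gamma_0))>0$, and put $N_0=6MF_0^2$. If $\gamma\equiv\gamma_0\pmod{N_0}$, then $F(n(\gamma))/F_0$ is an integer prime to $N_0$. By \eqref{eq:Phi}, Lemma \ref{lem:count} and $\lambda(V)>0$, each class modulo $N_0N$ inside $\Lambda(N_0)\gamma_0$ contains
\[
\alpha|B_x|/[\Lambda:\Lambda(N_0N)]+O(x^{1-c})
\]
elements of $\Gamma\cap B_x$. For $p\nmid N_0$, let $g(p)$ be the proportion of classes modulo $p$ with $p\mid F(n(\gamma))$. By \eqref{eq:abcd} and Lemma \ref{lem:comm}, $g(p)<1$; moreover $g(p)=4/p+O(p^{-2})$ if $p$ splits in both fields, and $g(p)\ll p^{-2}$ otherwise.

Let $\eta>0$ be a small constant. Let $a\le x^\eta$ be a squarefree product of primes $p\nmid N_0$ that split in both fields. Count the $\gamma\in\Gamma\cap B_x$ with $\gamma\equiv\gamma_0\pmod{N_0}$ for which $F(n(\gamma))/F_0$ equals $a$ times an integer with no prime factor up to $x^\eta$. By the fundamental lemma and \eqref{eq:typedensity}, their number is
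\[
\gg\frac x{(\log x)^{2\kappa}}\prod_{p\mid a}\frac{4(1-1/p)^2}{p+1}.
\]
For these $\gamma$ we have $\tau(F(n(\gamma)))\ll\tau(a)$. Summing over $a$ shows that \eqref{eq:lower} is $\gg x(\log x)^{-2\kappa}(\log x)^\kappa$.
\end{proof}

\subsection{Reduction to Weyl sums}
From now on put
\[
y=x^{(\log\log x)^{-6}},\qquad J=(\log\log x)^2 .
\]
Let $\Pc$ be the set of primes $p\le y$ with $p\nmid M$ and $p\notin\Ec$ that split in both fields. By \eqref{eq:E} the reciprocals of the primes in $\Ec$ have a finite sum. Hence
\begin{equation}\label{eq:mertens}
\sum_\pb\frac1p=(2\kappa+o(1))\log\log x,
\end{equation}
where $\pb$ runs over the four types above each $p\in\Pc$. Define
\[
a_k(n)=\sum_{\gamma\in\bar\Gamma^n}e^{ik\theta(\gamma)},\qquad b_k(n)=\sum_{\gamma\in\Lambda^n}\Phi(\gamma)e^{ik\theta(\gamma)} .
\]
By \eqref{eq:Phi}, the $k$-th Weyl sum of $\Gamma^n$ is $\alpha a_k(n)+b_k(n)$.

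\begin{prop}\label{prop:weyl}
For fixed $s\in[\frac12,2]$,
\begin{equation}\label{eq:moment}
\sum_{n\in\Nc(x)}s^{\omega(n)}\le x(\log x)^{\kappa(s-2)+o(1)} .
\end{equation}
Moreover, uniformly in $k$, each of the sums
\begin{align}
&\sum_{n\le x}2^{-\omega(n)}|\Lambda^n|,\label{eq:size}\\
&\sum_{n\le x}(\pi/4)^{\omega(n)}|a_k(n)|&&(1\le k\le\log x),\label{eq:ak}\\
&\sum_{n\le x}2^{-\omega(n)/2}|b_k(n)|&&(k\in\Z)\label{eq:bk}
\end{align}
is at most $x(\log x)^{-\kappa+o(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon$ be small. Use Lemma \ref{lem:radii}, Chernoff's bound with $s=1\pm\varepsilon$ in \eqref{eq:moment}, and Markov's inequality in \eqref{eq:size}--\eqref{eq:bk}. Outside a set of $O(|\Nc(x)|(\log x)^{-\delta})$ integers $n\in\Nc(x)$, and with $\omega=\omega(n)$, we get $n>\sqrt x$ and
\begin{gather*}
|\omega-\kappa\log\log x|\le\varepsilon\log\log x,\qquad|\Lambda^n|\le2^\omega(\log x)^\varepsilon,\\
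\sum_{1\le k\le\log x}\frac{|a_k(n)|}k\le\Big(\frac4\pi\Big)^\omega(\log x)^\varepsilon,\qquad
\sum_{0\le k\le\log x}\frac{|b_k(n)|}{k+1}\le2^{\omega/2}(\log x)^\varepsilon .
\end{gather*}
Since $\Gamma^n$ is not empty and $\Lambda(M)\subseteq\bar\Gamma$, the set $\bar\Gamma^n$ contains a whole cell. By \eqref{eq:cellsize},
\[
|\Gamma^n|=\alpha|\bar\Gamma^n|+b_0(n)\gg2^\omega(\omega+1)^{-h_0}.
\]
Thus $|\Gamma^n|=2^\omega(\log x)^{O(\varepsilon)}=(\log n)^{\kappa\log2+O(\varepsilon)}$. By the Erd\H os--Tur\'an inequality, the discrepancy is
\[
\ll\frac1{\log x}+\big((2/\pi)^\omega+2^{-\omega/2}\big)(\log x)^{O(\varepsilon)} .
\]
The term $2^{-\omega/2}$ is absent for congruence groups, since then $\Phi=0$. Rescaling $\varepsilon$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weyl}}
Write $\omega(\gamma)$ and $\Pc(\gamma)$ for $\omega(n(\gamma))$ and $\Pc(n(\gamma))$. Since $2^{\omega(n)}\le\tau(F(n))$, Lemma \ref{lem:comm} and \eqref{eq:vdc} give
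\begin{equation}\label{eq:tail}
\sum_{\gamma\in B_x,\ \omega(\gamma)>J}4^{\omega(\gamma)}\ll2^{-J}\sum_{n\le x}\tau(F(n))^4\ll\frac x{(\log x)^{10}} .
\end{equation}
In particular, the factor $(\omega+1)^{h_0}$ from \eqref{eq:cellsize} costs only $(\log x)^{o(1)}$ in the sums below.

\begin{lem}\label{lem:average}
Uniformly for numbers $s(\pb)\in[0,1]$,
\[
\sum_{\gamma\in B_x}\prod_{p\in\Pc(\gamma)}s(\pb(\gamma))\ll x\exp\Big(\sum_\pb\frac{s(\pb)-1}p\Big).
\]
\end{lem}

\begin{proof}
Expand the product as $\sum_{E\subseteq\Pc(\gamma)}\prod_{p\in E}(s(\pb(\gamma))-1)$. The sets with $|E|>J$ are negligible by \eqref{eq:tail}. For each other set $E$, the summand depends only on $\gamma$ modulo $\prod_{p\in E}p^2$. We apply \eqref{eq:count}, with total error $y^{O(J)}x^{1-c}$. Restoring the sets with $|E|>J$ in the main term costs $O(x2^{-J}\prod_{p\le y}(1+8/p))$, which is negligible. By \eqref{eq:typedensity}, the completed main term is an Euler product of the stated size.
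\end{proof}

By \eqref{eq:mertens}, the constant choice $s(\pb)=\frac12$ gives the bound for \eqref{eq:size}. The choice $s(\pb)=s/2$ gives
\begin{equation}\label{eq:ncells}
\sum_{\text{cells }Z\subseteq B_x}s^{\omega(Z)}=\sum_{\gamma\in B_x}\frac{s^{\omega(\gamma)}}{|Z(\gamma)|}\le x(\log x)^{\kappa(s-2)+o(1)},
\end{equation}
and this implies \eqref{eq:moment}.

\subsubsection{The congruence part}
The set $\bar\Gamma^n$ is a union of cells. By \eqref{eq:cellsize} and \eqref{eq:product}, the sum \eqref{eq:ak} is at most
\[
\Ex_{\xi\in\Xi_k}\sum_{\gamma\in B_x}(\omega(\gamma)+1)^{h_0}\prod_{p\in\Pc(\gamma)}\frac\pi8\big|1+\xi(\pb(\gamma))\big| .
\]
The function $\frac\pi8|1+e^{i\phi}|$ has mean $\frac12$, and it can be approximated uniformly by trigonometric polynomials. By Lemma \ref{lem:average} and \eqref{eq:mertens}, it therefore suffices to show that for each fixed $j\ge1$
\begin{equation}\label{eq:hecke}
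\sum_\pb\frac{\xi(\pb)^j}p=o(\log\log x),
\end{equation}
uniformly for $\xi\in\Xi_k$ and $1\le k\le\log x$.

Write $\xi=\xi_1\xi_2$. Here $\xi_1$ is a Hecke character of $K_1$ modulo $M^2$ with infinity type $(\bar t/t)^k$, and $\xi_2$ is a ray class character of $K_2$. The types above $p$ correspond, by relative norms, to the primes above $p$ of $K_1\otimes K_2$. This algebra is a quartic field or a product of two quadratic fields. On each factor, $\xi^j$ pulls back to a Hecke character $\Psi$ with non-trivial angular infinity type and analytic conductor $k^{O(1)}$. As $\Psi$ is not real, its $L$-function has no exceptional zero. The prime number theorem \cite[Theorems 5.13 and 5.35]{IK} gives
\[
\sum_{N\mathfrak P\le Y}\Psi(\mathfrak P)\ll k^{C}Ye^{-c\sqrt{\log Y}}\qquad\text{for }Y\ge\exp((\log\log x)^3).
\]
The primes in this range contribute $O(1)$ to \eqref{eq:hecke}, and the smaller ones contribute $O(\log\log\log x)$. This proves the bound for \eqref{eq:ak}.

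\subsubsection{The non-congruence part}
Let $b_k(Z)$ be the contribution of a cell $Z$ to $b_k(n)$. By Cauchy--Schwarz and \eqref{eq:ncells} with $s=1$, it suffices to bound
\begin{equation}\label{eq:second}
\sum_{Z\subseteq B_x}2^{-\omega(Z)}|b_k(Z)|^2=\sum_{\gamma\in B_x}2^{-\omega(\gamma)}\sum_{S\text{ admissible}}\Phi(\gamma)\Phi(\gamma_S)\,(\bar t_1/t_1)^k
\end{equation}
by $x(\log x)^{-\kappa+o(1)}$. The terms with $S=\emptyset$ are bounded by \eqref{eq:size}.

In the other terms, expand $2^{-\omega(\gamma)}=\sum_{E\subseteq\Pc(\gamma)}(-\frac12)^{|E|}$. By \eqref{eq:tail} we may assume $|S|,|E|\le J$. Fix $S$, $E$ and the class $\gamma_0$ of $\gamma$ modulo $N=\prod_{p\in S\cup E}p^2$. There are $y^{O(J)}$ choices. These data determine whether the term occurs, and they determine $\pm(t_1,t_2)$. For $\gamma=\delta\gamma_0$ with $\delta\in\Lambda(N)$ we have
\[
\gamma_S=t_1\delta t_1^{-1}\cdot(\gamma_0)_S .
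\]
So $\Phi(\gamma)\Phi(\gamma_S)$, as a function of $\delta$, is a matrix coefficient of $V\otimes V_L$ with $L=\bar t_1\Z^2$. The index of $L$ in $\Z^2$ is the squarefree number $\prod_{p\in S}p>1$, whose prime factors lie outside $\Ec$. By Proposition \ref{prop:gap} and \eqref{eq:twisted}, the sum over $\delta$ is $O(x^{1-c(\log\log x)^{-3}})$. Since $y^{O(J)}=x^{O((\log\log x)^{-4})}$, the terms with $S\ne\emptyset$ contribute $O(x(\log x)^{-10})$ to \eqref{eq:second}. This completes the proof of Proposition \ref{prop:weyl}.\qed

\section{The spectral gap: proof of Proposition \ref{prop:gap}}\label{sec:gap}

\subsection{Outline of the proof}
Assume $V\ne0$. For a prime $p$ put
\[
\lambda_p=\lambda(V_L\otimes V_{L'}),
\]
where $L,L'$ are distinct sublattices of index $p$ in a common lattice. All such pairs are equivalent under $\mathrm{GL}_2^+(\Q)$. In particular $\lambda_p=\lambda(V\otimes V_{L_p})$ with $L_p=\Z\oplus p^2\Z$, whose stabilizer in $\Lambda$ is the Hecke congruence subgroup $\Lambda_0(p^2)$.

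The proof has three ingredients. The first reduces many gaps to a single $\lambda_p$. The second is a weak lower bound for every $\lambda_p$. The third turns gaps at a set of small primes into a gap at almost all much larger primes.

\begin{lem}\label{lem:one}
Let $W$ be a local system of dimension $r$, defined on a congruence subgroup $\Sigma\subseteq\Lambda$ that stabilizes a lattice $L^*$. Let $L\subset L^*$ have prime index $p$, and suppose that the $\Sigma$-orbit of $L$ has at least $32r$ elements. Then
\[
\lambda(V_L\otimes W)\ge\min\Big(\frac1{24},\frac{\lambda_p}{128r}\Big).
\]
\end{lem}

\begin{prop}\label{prop:seed}
There is $p_0$ such that $\lambda_p\gg p^{-8}$ for all $p\ge p_0$.
\end{prop}

We take $p_0$ large, and in particular $p_0\ge32(\dim V)^3$.

\begin{prop}\label{prop:transfer}
There are $c,C>0$ with the following property. Let $0<\lambda_*\le1$, and let $\Lc$ be a set of $m\ge1$ primes $\ell\ge p_0$ with $\lambda_\ell\ge\lambda_*$. Suppose that their product $Q$ satisfies $Q\le P^{c\lambda_*}$. Then
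\[
\Big|\Big\{p\in(P,2P]:\lambda_p<\frac{cm}{\log P}\Big\}\Big|\ll P(\log P)^Ce^{-cm}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We apply Proposition \ref{prop:transfer} twice. First let $\Lc$ consist of the primes in $[p_0,(\log P)^{1/10}]$. By Proposition \ref{prop:seed} we may take $\lambda_*\gg(\log P)^{-4/5}$, while $\log Q\ll(\log P)^{1/10}$. It follows that $\lambda_p\ge1/\log P$ for all but $O(P/\log^2P)$ primes in $(P,2P]$.

Next put $Y=\log P/(\log\log P)^2$, and let $\Lc$ consist of the primes $\ell\in(Y,2Y]$ with $\lambda_\ell\ge\lambda_*=1/\log Y$. By the first step, $m\asymp\log P/(\log\log P)^3$. Also $\log Q\ll Y=o(\lambda_*\log P)$. Hence $\lambda_p\gg(\log\log p)^{-3}$ for all primes outside a set $\Ec$ satisfying \eqref{eq:E}. We add the primes below $p_0$ to $\Ec$.

Lemma \ref{lem:one}, with $W$ trivial, $L^*=\Z^2$ and any $p\ge p_0$, gives $\lambda(V)>0$. Now let $\Z^2/L$ be cyclic of order divisible by $p\notin\Ec$. Let $L^*\subseteq\Z^2$ contain $L$ with index $p$, and let $\Sigma$ be its stabilizer in $\Lambda$. The $\Sigma$-orbit of $L$ has at least $p$ elements, and Lemma \ref{lem:one} applies with $W=V$.
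\end{proof}

\subsection{Almost flat sections: proof of Lemma \ref{lem:one}}
Let $W$ be a local system of dimension $r$ defined on a congruence subgroup $\Sigma\subseteq\Lambda$, and let $U$ be any local system. Identify $U\otimes W$ with $\Hom(\overline W,U)$, with the Hilbert--Schmidt norm. Suppose that $\lambda(U\otimes W)<\lambda\le\frac1{24}$.

Choose a section $f_0$ with $\|f_0\|=1$ and $\|\nabla f_0\|^2\le\lambda$. By \eqref{eq:selberg}, $|f_0|$ is within $\frac12$ in norm of its mean, which is at most $1$. So the truncation $f=f_0/\max(1,|f_0|)$ satisfies
\[
|f|\le1,\qquad\|f\|\ge\tfrac12,\qquad\|\nabla f\|^2\le\lambda .
\]
Let $\Lambda(N)\subseteq\Sigma$ be a level for $f$. For $k\in\Sigma$ put
\[
f_k(\zeta)=f(k^{-1}\zeta)\overline W(k)^{-1},\qquad h_k=f_kf^* .
\]
Then $f_k$ is a section of $\Hom(\overline W,U^k)$, and $h_k$ is a section of $\Hom(U,U^k)$. We claim that
\begin{equation}\label{eq:hk}
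|h_k|\le1,\qquad\|\nabla h_k\|^2\le4\lambda,\qquad\Ex_{k\in\Sigma/\Lambda(N)}\|h_k\|^2\ge\frac1{16r}.
\end{equation}
The first two bounds are clear. For the third, put $A_k=f_k^*f_k$. The $A_k$ are the translates of $A_1$ under the unitary action of $\Sigma/\Lambda(N)$ on sections of $\mathrm{End}(\overline W)$, and $\|h_k\|^2=\langle A_k,A_1\rangle$. Their average $A$ is an orthogonal projection of $A_1$. Hence
\[
\Ex_k\|h_k\|^2=\|A\|^2\ge\|\tr A\|^2/r\ge\|f\|^4/r ,
\]
which proves \eqref{eq:hk}.

\begin{proof}[Proof of Lemma \ref{lem:one}]
Take $U=V_L$. The $k$ that fix $L$ contribute at most $1/(32r)$ to the average in \eqref{eq:hk}. So some $k$ with $kL\ne L$ has $\|h_k\|^2\ge1/(32r)$. Since $V$ is self-dual, $h_k$ is a section of $V_L\otimes V_{kL}$. Therefore $\lambda_p\le128r\lambda$.
\end{proof}

The same construction controls the level of an almost flat section. Let $R_q$ be the regular representation of $\SL_2(\Z/q\Z)$. We regard a Dirichlet character modulo $p^2$ as a character of $\Lambda_0(p^2)$ through the lower right entry.

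\begin{lem}\label{lem:level}
For each $r$ there is $q$ with the following property. Let $p\nmid q$, and let $W$ be a local system of dimension $r$ on $\Lambda_0(p^2)$ with $\lambda(W)<\lambda\le1/(800r)$. Then, for some character $\psi$ modulo $p^2$, the system $W\otimes R_q\otimes\psi$ has a non-zero $\Lambda_0(p^2)$-equivariant section $f$ with $\|\nabla f\|^2\le32r\lambda\|f\|^2$.
\end{lem}

\begin{proof}
Take $U$ trivial and $\Sigma=\Lambda_0(p^2)$ above. Then $f\mapsto f_k$ is a unitary action of $\Sigma/\Lambda(N)$ that commutes with $\nabla$, and $h_k$ is a scalar function with mean $\langle f_k,f\rangle$. Decompose $f=\sum_\sigma f_\sigma$ into isotypic components. By \eqref{eq:selberg}, \eqref{eq:hk} and Schur orthogonality,
\[
\frac1{32r}\le\frac1{16r}-22\lambda\le\Ex_k|\langle f_k,f\rangle|^2\le\sum_\sigma\frac{\|f_\sigma\|^4}{\dim\sigma}\le\max_\sigma\frac{\|f_\sigma\|^2}{\dim\sigma}.
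\]
So some $\sigma$ has $\dim\sigma\le32r$ and $\|f_\sigma\|^2\ge1/(32r)$. As $\|\nabla f_\sigma\|^2\le\lambda$, we obtain a $\Sigma$-equivariant section of $W\otimes\bar\sigma$ with Rayleigh quotient at most $32r\lambda$.

It remains to identify $\sigma$. Put $n_+(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $n_-(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. Conjugation by diagonal matrices modulo $N$ shows that the eigenvalues of $\sigma(n_+(1))$ are permuted by $\zeta\mapsto\zeta^{a^2}$ for $(a,N)=1$. The same holds for $\sigma(n_-(p^2))$. There are at most $32r$ eigenvalues, so their orders divide some $q_0=q_0(r)$. Put $q=q_0^2$.

The kernel of $\sigma$ contains all $n_+(q_0a)$ and $n_-(q_0p^2b)$. The product $n_+(a)n_-(b)$ has top left entry $1+ab$, and two matrices of determinant one with the same invertible top left entry differ by an $n_-$ on the left and an $n_+$ on the right. Working one prime at a time, we see that the kernel contains every matrix that is the identity modulo $q$ and upper unipotent modulo $p^2$. So $\sigma$ factors through $\SL_2(\Z/q\Z)\times(\Z/p^2\Z)^\times$.
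\end{proof}

\subsection{The congruence kernel: proof of Proposition \ref{prop:seed}}
Let $\widehat G$ be the completion of $\SL_2(\Q)$ with respect to the subgroups of finite index in $\Lambda$, and let $\widehat\Lambda$ be the closure of $\Lambda$. The congruence kernel is the profinite group $\Cc$ in the exact sequence
\[
1\to\Cc\to\widehat G\to\SL_2(\mathbb A_f)\to1 .
\]
It acts on every local system, and its fixed vectors are those fixed by a congruence subgroup. The group $\SL_2(\mathbb A_f)$ acts, with open stabilizers, on the classes of continuous irreducible representations of $\Cc$. We use three classical facts. In them, $H^2$ classifies central extensions, which are topological for the local and adelic groups.
\begin{enumerate}
\item[(A)] Every subgroup of finite index in $\SL_2(\Z[1/p])$ is a congruence subgroup \cite{Me,Se}.
\item[(B)] The group $H^2(\SL_2(\Q_p),\R/\Z)$ is finite \cite{Mo}.
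\item[(C)] The restriction map $H^2(\SL_2(\mathbb A_f),\R/\Z)\to H^2(\SL_2(\Q),\R/\Z)$ is injective \cite{Mo}; see also the Main Theorem of \cite{PrR}, with $S=\{\infty\}$.
\end{enumerate}
Recall also that $\SL_2(\Q)$ and $\SL_2(\Q_p)$ are perfect and have no non-trivial finite quotients.

\begin{lem}\label{lem:csp}
No non-trivial irreducible representation of $\Cc$ is fixed by $\SL_2(\Q_p)$.
\end{lem}

\begin{proof}
Let $E$ be the preimage of $\SL_2(\Q_p)$. It is a closed normal subgroup of $\widehat G$. We first show that an open normal subgroup $D$ of finite index in $E$ equals $E$.

There is an open subgroup $\Cc_0$ of $\Cc$, normal in $\widehat\Lambda$, with $\Cc_0\subseteq D$. Any finite intersection $D'$ of $\widehat\Lambda$-conjugates of $D$ satisfies $D'\Cc=E$, so it has index at most $[\Cc:\Cc_0]$. We may therefore assume that $\widehat\Lambda$ normalizes $D$. The group $\widehat\Lambda E=\widehat\Lambda D$ contains $\SL_2(\Z[1/p])$, and it maps onto the profinite group $\widehat\Lambda/(\widehat\Lambda\cap D)$. By (A), each finite continuous quotient of the latter kills some $\Lambda(N)$, and hence kills $\Cc$. So $\Cc\subseteq D$ and $D=E$.

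It follows that $E$ has no non-trivial continuous character. Indeed, some power of such a character is trivial on $\Cc$ and hence on $E$, so its image is finite.

Now let $\eta$ be irreducible and fixed by $\SL_2(\Q_p)$. The action of $E$ on the finite group $\Cc/\ker\eta$ must be trivial, so $\eta$ is an $E$-invariant character. Pushing out the extension $E$ gives a homomorphism from the group $X$ of such characters to $H^2(\SL_2(\Q_p),\R/\Z)$. Its kernel consists of the characters that extend to $E$, so it is injective. By (B), $X$ is finite. The group $\SL_2(\Q)$ permutes $X$, and so fixes $\eta$. Thus $\eta$ defines a central extension of $\SL_2(\mathbb A_f)$ that splits over $\SL_2(\Q)$. By (C), $\eta$ extends to a continuous character of $\widehat G$. This character is trivial on the dense perfect subgroup $\SL_2(\Q)$, and so $\eta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
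The group $\SL_2(\widehat\Z)$ permutes the irreducible constituents of $V|_\Cc$ with open kernel, and none of them is trivial. So $\SL_2(\Z_p)$ fixes them all if $p$ is large. The constituents of $V_{L_p}|_\Cc$ are then fixed by $a\SL_2(\Z_p)a^{-1}$, where $a=\diag(1/p,p)$. These two groups generate $\SL_2(\Q_p)$. By Lemma \ref{lem:csp}, $V$ and $V_{L_p}$ have no common constituent on $\Cc$. Since $V$ is self-dual, $W=V\otimes V_{L_p}$ has no $\Cc$-fixed vector.

We may assume that $\lambda_p$ is small enough for Lemma \ref{lem:level} to apply to $W$. The representation $W\otimes R_q\otimes\psi$ has no invariant vector, and its kernel $\Delta$ has index $O(p^4)$ in $\Lambda$. The section given by that lemma therefore has mean zero on $\Delta\backslash\Hb$, and so $\lambda_p\gg\lambda_1(\Delta)$.

Finally we have the standard bound $\lambda_1(\Delta)\gg[\Lambda:\Delta]^{-2}$. To see it, tile $\Delta\backslash\Hb$ by copies of the usual fundamental domain. The Poincar\'e inequality on the union of two adjacent tiles controls the difference of the means of a function on them, and any two tiles are joined by a chain of at most $[\Lambda:\Delta]$ tiles.
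\end{proof}

\subsection{From small primes to large primes: proof of Proposition \ref{prop:transfer}}
Put $T=P^{A_0}$, where $A_0$ is a large absolute constant. Put $\lambda=c_1m/\log P$, where $c_1$ is a small constant chosen at the end. Since $e^m\le Q\le P$, we have $\lambda\le c_1$. Let $\mathcal B$ be the set of primes $p\in(P,2P]$ with $\lambda_p<\lambda$. For a lattice $L$ stable under $\gamma$, put
\[
\varphi(\gamma,L)=\tr V_L(\gamma).
\]
This is real and bounded. We write $t$ for the trace of $\gamma$.

The idea is as follows. A prime $p\in\mathcal B$ forces $\varphi$ to correlate with a shift, by the square of a prime above $p$, on real quadratic class groups. The primes in $\Lc$ show that $\varphi$ has small Fourier coefficients on these groups, and so this can happen only rarely.

\subsubsection{A trace inequality}
Let $p\in\mathcal B$. Apply Lemma \ref{lem:level} to $V\otimes V_{L_p}$, and let $\Pi_p$ be the representation of $\Lambda$ induced from $V\otimes R_q\otimes V_{L_p}\otimes\psi_p$. Its character is
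\begin{equation}\label{eq:char}
\tr\Pi_p(\gamma)=\tr(V\otimes R_q)(\gamma)\sum_L\psi_p(\gamma|_{\Z^2/L})\,\varphi(\gamma,L),
\end{equation}
where $L$ runs over the $\gamma$-stable lattices with $\Z^2/L$ cyclic of order $p^2$.

The spectrum below $\frac14$ is discrete. So there is a $\Lambda$-equivariant eigenfunction $f:\Hb\to\Pi_p$ with $\|f\|=1$ and eigenvalue $O(\lambda)$. Fix a disc $\Omega$ inside a fundamental domain $\mathcal F$. Applying \eqref{eq:selberg} to $|f|$ gives $\int_\Omega|f|^2\gg1$ if $c_1$ is small.

Let $k(\zeta,\zeta')$ be the indicator of $\rho(\zeta,\zeta')\le\log T$, and put
\[
K(\zeta,\zeta')=\sum_{\gamma\in\Lambda} k(\zeta,\gamma\zeta')\Pi_p(\gamma).
\]
Then $\int_{\mathcal F}K(\zeta,\zeta')f(\zeta')\,d\zeta'=\widehat kf(\zeta)$, with Selberg transform $\widehat k\gg T^{1-O(\lambda)}$. By Cauchy--Schwarz and unfolding,
\[
T^{2-O(\lambda)}|f(\zeta)|^2\ll\int_{\mathcal F}\tr(KK^*)\,d\zeta'=2\sum_\gamma(k*k)(\zeta,\gamma\zeta)\tr\Pi_p(\gamma).
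\]
Two discs of radius $\log T$ whose centres are at distance $r$ meet in a set of area $O(Te^{-r/2})$. Integrating over $\Omega$ therefore gives
\begin{equation}\label{eq:trace}
T^{-O(\lambda)}\ll\sum_\gamma\mu(\gamma)\tr\Pi_p(\gamma),\qquad0\le\mu(\gamma)\ll\frac{1_{\|\gamma\|\le CT}}{T\|\gamma\|},
\end{equation}
with $\mu$ independent of $p$.

The terms with $p\mid t^2-4$ contribute $O(1/P)$. Indeed, for each of the $p^2+p$ lattices $L$, a proportion $2/(p-1)$ of its stabilizer modulo $p^2$ has $p\mid t^2-4$. By \eqref{eq:count} there are $O(Y^2/p+p^8Y^{2-c})$ such pairs $(\gamma,L)$ with $\|\gamma\|\le Y$, and we sum over dyadic $Y$.

If $p\nmid t^2-4$, the lattices in \eqref{eq:char} are the $\pf^2\Z^2$, where $\pf$ runs over the primes of $\Z[\gamma]$ of norm $p$. There are at most two of them, and the value $c_\pf$ of $\psi_p$ depends only on $t$ and $\pf$. By the divisor bound there are $O(Y^{3/2})$ elliptic $\gamma$ with $\|\gamma\|\le Y$, so these also contribute $O(1/P)$.

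Let $\mathcal H$ be the set of conjugacy classes $A$ in $\Lambda$ with $3\le|t|\le 2CT$. For $\gamma\in A$ put
\[
G(A)=\sum_\pf c_\pf\,\varphi(\gamma,\pf^2\Z^2),
\]
the sum being over the primes $\pf\nmid t^2-4$ with norm in $\mathcal B$. Every closed geodesic meets a fixed compact set, so each class has a representative of norm $O(|t|)$. Hence there are $O(Y^2)$ classes with $|t|\le Y$.

The conjugates of $\gamma$ of norm at most $Y$ come from points of $\Lambda i$ within distance $\log(Y/|t|)+O(1)$ of the axis of $\gamma$, taken modulo $\gamma$. Comparing areas, there are $O((Y/|t|)\log T)$ of them. Thus $\mu(A)\ll(\log T)^2/(T|t|)$, and
\[
\sum_{A\in\mathcal H}\mu(A)^2\ll(\log T)^5/T^2 .
\]
Summing \eqref{eq:trace} over $p\in\mathcal B$ and applying Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:B}
|\mathcal B|\,T^{-O(\lambda)}\ll1+\frac{(\log T)^3}T\Big(\sum_{A\in\mathcal H}|G(A)|^2\Big)^{1/2}.
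\end{equation}

\subsubsection{Fourier analysis on class groups}
Sort $\mathcal H$ by the trace $t$ and by the order $\Oc=\Q[\gamma]\cap M_2(\Z)$. For given $t$ there are at most $\tau(t^2-4)$ orders. By the classical correspondence between matrices and ideals, the classes with given $(t,\Oc)$ are identified with the narrow class group $H$ of $\Oc$. Put $\varphi(A)=\tr V(\gamma)$ for $\gamma\in A$. Then $\varphi(\gamma,\mathfrak a\Z^2)=\varphi(A\mathfrak a)$ for invertible ideals $\mathfrak a$.

Let $h=|H|$, let $D$ be the discriminant of $\Oc$, and let $\epsilon\in(1,|t|]$ generate its totally positive units. The class number formula and genus theory give
\[
h\log\epsilon=\sqrt D\,L(1,\chi_D)\ll\sqrt D\log T,\qquad|H[2]|\ll\tau(t^2-4).
\]
In particular, by \eqref{eq:vdc},
\begin{equation}\label{eq:genus}
\sum_{t,\Oc}h\,|H[2]|^2\ll T^2(\log T)^C .
\end{equation}
For a character $\chi$ of $H$ put $\widehat\varphi(\chi)=\Ex_{A\in H}\varphi(A)\bar\chi(A)$ and $g(\chi)=\sum_\pf c_\pf\chi(\pf)$. By Parseval's identity,
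\begin{equation}\label{eq:parseval}
\sum_{A\in H}|G(A)|^2=h\sum_\chi|\widehat\varphi(\chi)|^2|g(\chi^2)|^2,\qquad\sum_\chi|\widehat\varphi(\chi)|^2\ll1 .
\end{equation}

We show that $g$ is rarely large. The integral ideals of norm at most $Y$ in a given class correspond to the points of $\Z^2$ in a hyperbolic sector of a reduced form of discriminant $D$. This sector has area $Y\log\epsilon/\sqrt D$ and perimeter $O(T^{O(1)}\sqrt Y)$. So for $Y\ge T^C$ there are $O(Y(\log T)/h)$ such ideals. Fix an integer $j$ with $P^j\ge T^C$. By orthogonality,
\[
\sum_\chi|g(\chi)|^{2j}\le h\,\big|\{(\pf_1,\dots,\pf_{2j}):\pf_1\cdots\pf_j\sim\pf_{j+1}\cdots\pf_{2j}\}\big|\ll P^{2j}\log T .
\]
Hence, for any $\eta>0$, there are $O(\eta^{-2j}|H[2]|\log T)$ characters with $|g(\chi^2)|>\eta P$. As $g\ll P$, \eqref{eq:parseval} gives
\[
\sum_{A\in H}|G(A)|^2\ll hP^2\Big(\eta^2+\eta^{-2j}|H[2]|\,(\log T)\max_\chi|\widehat\varphi(\chi)|^2\Big).
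\]
Summing over $(t,\Oc)$, and using Cauchy--Schwarz and \eqref{eq:genus}, we find
\begin{equation}\label{eq:G}
\sum_{A\in\mathcal H}|G(A)|^2\ll P^2T^2(\log T)^C\big(\eta^2+\eta^{-2j}\beta^{1/2}\big),
\end{equation}
where
\[
\beta=\frac1{T^2}\sum_{t,\Oc}h\max_\chi|\widehat\varphi(\chi)|^4 .
\]

\subsubsection{Using the primes in $\Lc$}
We bound $\beta$ by a box norm in the style of Gowers \cite{Go}. For any $\gamma\in\Lambda$, let $\Lc(\gamma)$ be the set of $\ell\in\Lc$ modulo which $t^2-4$ is a non-zero square. For each such $\ell$, choose a root $r_\ell$ of $X^2-tX+1$ modulo $\ell$, in a way that depends only on $t$ modulo $\ell$. Let $\mathfrak l=(\ell,\gamma-r_\ell)$, an ideal of $\Z[\gamma]$. For $a\in\{0,1,2\}^{\Lc(\gamma)}$ put
\[
\mathfrak l^a=\prod_\ell\mathfrak l^{a_\ell},\qquad L^{(a)}=\mathfrak l^a\Z^2,\qquad\varphi_a=\varphi(\gamma,L^{(a)}).
\]
The lattices $L^{(a)}$ depend only on $\gamma$ modulo $Q^2$. Define
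\[
\Theta(\gamma)=\Ex\,\varphi_{a+b}\,\varphi_{a'+b}\,\varphi_{a+b'}\,\varphi_{a'+b'},
\]
where $a,a',b,b'$ run independently over $\{0,1\}^{\Lc(\gamma)}$. This is a class function. It is non-negative, since it equals $\Ex_{a,a'}(\Ex_b\,\varphi_{a+b}\varphi_{a'+b})^2$.

Shifting $A$ in the definition of $\widehat\varphi$ gives
\[
\widehat\varphi(\chi)=\Ex_A\,\bar\chi(A)\,\Ex_{a,b}\,\varphi(A\mathfrak l^{a+b})\bar\chi(\mathfrak l^a)\bar\chi(\mathfrak l^b).
\]
By Cauchy--Schwarz in $a$ and then in $(b,b')$, the fourth power of the modulus of the inner average is at most $\Theta(A)$. So $h\max_\chi|\widehat\varphi(\chi)|^4\le\sum_{A\in H}\Theta(A)$. Each class in $\mathcal H$ has a representative of norm $O(T)$, and $\Theta\ge0$, so
\begin{equation}\label{eq:beta}
\beta\le\frac1{T^2}\sum_{\|\gamma\|\le C'T}\Theta(\gamma)
\end{equation}
for a constant $C'$.

Fix the class $\gamma_0$ of $\gamma$ modulo $Q^2$, and fix $a,a',b,b'$. Call this choice \emph{good} if $a_\ell\ne a'_\ell$ and $b_\ell\ne b'_\ell$ for some $\ell\in\Lc(\gamma_0)$. The condition $\ell\in\Lc(\gamma_0)$ holds for a proportion $(\ell-3)/(2\ell-2)\ge\frac13$ of the classes modulo $\ell$, independently for different $\ell$. So a random choice fails to be good with probability at most $(11/12)^m$. By \eqref{eq:count}, such choices contribute $O((11/12)^m+Q^6T^{-c})$ to \eqref{eq:beta}.

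For a good choice, the four exponents at $\ell$ are $0,1,1,2$. Let $L$ be the lattice with exponent $2$, and let $L^*\supset L$ be obtained by lowering this exponent to $1$. Let $W$ be the tensor product of the local systems of the other three lattices. Let $\Sigma$ be the stabilizer of $\mathfrak l\Z^2$ in $\Lambda(Q^2/\ell^2)$. It stabilizes $L^*$ and the other three lattices. The $\Sigma$-orbit of $L$ has $\ell$ elements, since a line modulo $\ell$ has $\ell$ lifts modulo $\ell^2$ and its stabilizer permutes them transitively. By Lemma \ref{lem:one}, $\lambda(V_L\otimes W)\gg\lambda_*$.

For $\gamma=\delta\gamma_0$ with $\delta\in\Lambda(Q^2)$, the product of the four traces is $\tr(V_L\otimes W)(\delta\gamma_0)$. This is a sum of $O(1)$ matrix coefficients in $\delta$. By \eqref{eq:twisted}, its sum over $\delta$ is $O(T^{2-c\lambda_*})$. There are at most $Q^6$ classes $\gamma_0$, and so
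\[
\beta\ll(11/12)^m+Q^6T^{-c\lambda_*}\ll(11/12)^m,
\]
provided that the constant in the hypothesis $Q\le P^{c\lambda_*}$ is small enough.

Now take $\eta=(11/12)^{m/(4j+4)}$ in \eqref{eq:G}. Since $e^m\le P$, \eqref{eq:B} becomes
\[
|\mathcal B|\,e^{-O(c_1m)}\ll P(\log P)^Ce^{-c_2m},
\]
where $c_2>0$ does not depend on $c_1$. Choosing $c_1$ small completes the proof of Proposition \ref{prop:transfer}.\qed

\end{document}
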